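# Permutation extensions of modular categories: the covering formula and the modular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be any modular category, $G$ a finite group and $X$ a finite $G$-set. We show that a sixth root of $p^+/p^-$ determines a unique $G$-modular extension of $\mathcal C^{\boxtimes X}$ whose 3-manifold invariants are the Reshetikhin–Turaev invariants of covering spaces. We then compute the $S$- and $T$-matrices of its gauging. This proves Bantay's permutation orbifold formulas for all modular categories and all permutation groups.

## 1. Introduction

We work over $\mathbb C$. Let $\mathcal C$ be a modular category with simple objects $i\in I$, unit $0$, dimensions $d_i$, twists $\theta_i$ and Gauss sums $p^\pm=\sum_i\theta_i^{\pm1}d_i^2$. Let $G$ be a finite group and $X$ a $G$-set with $n$ elements. Then $G$ permutes the factors of $\mathcal C^X:=\mathcal C^{\boxtimes X}$.

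A *permutation extension* is a faithfully graded $G$-crossed braided fusion category $\mathcal E=\bigoplus_g\mathcal E_g$ with a $G$-equivariant braided identification $\mathcal E_1=\mathcal C^X$. Equivalences must respect this identification and its equivariant structure. A spherical structure on $\mathcal E$ is *compatible* if it extends that of $\mathcal C^X$. The equivariantization $\mathcal E^G$ is the *permutation gauging*.

### Previous results

- Barmeier and Schweigert [BS] assume $p^+=p^-$. They obtain a $G$-equivariant modular functor by evaluating the modular functor of $\mathcal C$ on covering surfaces. This gives a weakly rigid extension, which they prove rigid for $G=\mathbb Z/2$ and expect to be $G$-modular.
- Gannon and Jones [GJ] prove that permutation extensions always exist. They form a torsor over $H^3(G,\mathbb C^\times)$, and the proof selects no point of it. Müger had conjectured a distinguished point [Tu2, Appendix 5], but conformal nets show a dependence on the central charge modulo 24 [EG, GJ]. The existence of spherical structures is left open in [GJ].
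- Fusion rules of permutation extensions are studied in [EJP, BJ, De].
- Bantay [Ba] derived the modular data of permutation orbifolds of conformal field theories. See [KLX, DXY] for rigorous results on conformal nets and vertex algebras. For abstract modular categories, Liu and Ruan [LR1] computed the modular data for $G=\mathbb Z/2$. Their sequel [LR2] takes a step towards larger cyclic groups.

### New results

Choose $\zeta$ with $\zeta^6=p^+/p^-$. For a conformal field theory one takes $\zeta=e^{2\pi ic/24}$, and in the setting of [BS] one may take $\zeta=1$. The same sixfold choice appears in the fully local theories of [FST], which we do not use. Put
$$D=p^+/\zeta^3,\qquad S_{ij}=D^{-1}\operatorname{tr}(c_{j,i}c_{i,j}),\qquad T_i=\zeta^{-1}\theta_i .$$
Then $D^2=\dim\mathcal C$. Let $\tau_{\mathcal C}$ be the Reshetikhin–Turaev invariant with rank $D$. For a $G$-modular extension $\mathcal E$, let $\tau_{\mathcal E}$ be the Turaev–Virelizier invariant with rank $D^n$, recalled in §2.

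Let $P$ be a principal $G$-bundle over a closed oriented 3-manifold $M$, and let $\pi:M_P=P\times_GX\to M$ be the associated cover. A $\mathcal C$-coloured ribbon graph $s\subset M_P$ in general position projects to an embedded graph $\pi_*s\subset M$ coloured in $\mathcal E_1$. A colour on the sheet $z\in X$ is placed in the factor $z$ of $\mathcal C^X$.

For a framing $\mathfrak f$ of $M$, put $\operatorname{def}(M,\mathfrak f)=3\sigma(W)-p_1(W,\mathfrak f)$, where $\partial W=M$ and $\sigma$ is the signature. This is independent of $W$ [KM]. Define the integer
$$\delta(M,P)=\operatorname{def}(M_P,\pi^*\mathfrak f)-n\operatorname{def}(M,\mathfrak f).$$
Relative Pontryagin numbers multiply under covers. Hence
$$\delta(\partial W,P)=3\big(\sigma(W_P)-n\sigma(W)\big)\tag{1}$$
whenever $P$ extends over $W$. Taking $W=M\times[0,1]$ shows that $\delta$ is independent of $\mathfrak f$.

**Theorem A.**

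(a) Every permutation extension $\mathcal E$ has a compatible spherical structure. With any such structure, $\mathcal E$ is $G$-modular and $\mathcal E^G$ is modular.

(b) Up to equivalence, exactly one permutation extension $\mathcal E=\mathcal E(\mathcal C,\zeta,X)$ satisfies
$$\tau_{\mathcal E}(M,P;\pi_*s)=\zeta^{\delta(M,P)}\,\tau_{\mathcal C}(M_P;s)\quad\text{for all }M,P,s.\tag{2}$$
The left side does not depend on the compatible spherical structure.

(c) This extension commutes with pullback along group homomorphisms. It takes $X\sqcup X'$, and also $(\mathcal C\boxtimes\mathcal C',\zeta\zeta')$, to the graded product $\bigoplus_g\mathcal E_g\boxtimes\mathcal E'_g$.

(d) For a closed oriented surface $\Sigma$ with a $G$-bundle $P$, the state spaces $V_{\mathcal E}(\Sigma,P)$ and $V_{\mathcal C}(\Sigma_P)$ are isomorphic projective representations of the mapping class group of $(\Sigma,P)$.

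Thus the covering principle of [BS] holds in dimension three, for every central charge, and it singles out one point of the Gannon–Jones torsor.

To state the modular data, fix logarithms of the $T_i$, so that rational powers of the diagonal matrix $T$ are defined. Let $L\subset\mathbb Z^2$ be a subgroup of finite index. Take the convex hull of the nonzero points of $L$ in the closed positive quadrant. List the points of $L$ on its bounded edges as $u_j=(\alpha_j,\beta_j)$, $0\le j\le r+1$, from the first axis to the second. Then $u_{j-1}+u_{j+1}=b_ju_j$ with $b_j\in\mathbb Z$. Set
$$\Lambda(L)=T^{-\alpha_1/\alpha_0}\,S\,T^{-b_1}S\cdots T^{-b_r}S\;T^{-\beta_r/\beta_{r+1}} .$$
For $r=0$ this is $S$. For commuting $x,y\in G$ and an orbit $O\in X/\langle x,y\rangle$, put
$$L_O=\{(k,l):x^ky^l\text{ acts trivially on }O\}.$$

Let $J$ be the set of $G$-orbits of triples $(p,x,\varphi)$, where

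- $p:X\to I$ is a function, with stabilizer $G_p$;
- $x\in G_p$, with centralizer $H_{p,x}$ in $G_p$;
- $\varphi$ is an irreducible character of $H_{p,x}$.

For $a\in J$, put $\Phi_a(p,x,y)=\varphi(y)$ if $a=[p,x,\varphi]$, and $\Phi_a(p,x,y)=0$ if $a$ has no representative with this $(p,x)$. Define
$$T'_{[p,x,\varphi]}=\frac{\varphi(x)}{\varphi(1)}\prod_{o\in X/\langle x\rangle}T_{p(o)}^{1/|o|},\tag{3}$$
$$S'_{ab}=\frac1{|G|}\sum_{p,q}\ \sum_{\substack{x,y\in G_p\cap G_q\\ xy=yx}}\Phi_a(p,x,y)\,\Phi_b(q,y,x)\prod_{O\in X/\langle x,y\rangle}\Lambda(L_O)_{p(O),q(O)}.\tag{4}$$
Up to conventions, these are Bantay's formulas. The matrix $S'$ is symmetric, since exchanging $x$ and $y$ transposes $\Lambda(L_O)$.

**Theorem B.** Let $\mathcal B=\mathcal E(\mathcal C,\zeta,X)^G$, normalized by $\zeta_{\mathcal B}=\zeta^n$ and $D_{\mathcal B}=|G|D^n$.

(a) For every closed oriented 3-manifold $M$,
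$$\tau_{\mathcal B}(M)=\sum_{[P]}\frac{\zeta^{\delta(M,P)}}{|\operatorname{Aut}P|}\,\tau_{\mathcal C}(M_P).$$

(b) For a suitable compatible spherical structure, the simple objects of $\mathcal B$ can be indexed by $J$ so that $S^{\mathcal B}=S'$ and $T^{\mathcal B}=T'$.

No unitarity is assumed. By Verlinde's formula, (b) also gives all fusion rules of $\mathcal B$.

## 2. Quoted results

We use the standard theory of modular categories [BK, Tu1, EGNO], including the handle slide and killing properties of $\Omega=\sum_i d_i\,i$. We also use the following facts.

**(F1)** Permutation extensions exist for $G\le\operatorname{Sym}(X)$ [GJ], and hence for all $G$ by pullback. Their classes form a torsor over $H^3(G,\mathbb C^\times)$ [ENO2, §§7–8]. A class $\omega$ acts by $\mathcal E^\omega=\bigoplus_g\mathcal E_g\boxtimes(\mathrm{Vec}_G^\omega)_g$.

**(F2)** The category $\mathcal B=\mathcal E^G$ is a nondegenerate braided fusion category. Its subcategories $\mathcal B_0=(\mathcal C^X)^G$ and $\operatorname{Rep}G$ are each other's centralizers [DGNO, §4]. A character $\gamma:G\to\{\pm1\}$ has double braiding $\gamma(g)$ with objects of degree $g$. The forgetful functor has the adjoint $\operatorname{ind}V=\bigoplus_hh(V)$.

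**(F3)** A $G$-modular category is a $G$-ribbon $G$-fusion category with modular neutral component. It defines a homotopy quantum field theory for manifolds with $G$-bundles and coloured ribbon graphs [Tu2, TV2, TV3]. We need graphs $\Theta$ coloured in the local system of ribbon categories $P\times_G\mathcal E_1$. If $M$ is surgery on an $m$-component link $\ell\subset S^3$, then
$$\tau_{\mathcal E}(M,P;\Theta)=\zeta^{-3n\sigma(\ell)}D^{-n(m+1)}F(\ell\cup\Theta).\tag{5}$$
A component with meridian holonomy $g$ is coloured by $\sum_{V\in\operatorname{Irr}\mathcal E_g}d(V)V$. The functor $F$ evaluates a diagram using the crossed braiding $c_{V,W}:V\otimes W\to g(W)\otimes V$, where $V\in\mathcal E_g$. The invariant is multiplicative under disjoint union. It respects isotopy of $\Theta$ and the graphical calculus of $\mathcal E_1$ inside balls. For trivial $G$ and $n=1$ it is $\tau_{\mathcal C}$.

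**(F4)** The surgery invariant of $\mathrm{Vec}_G^\omega$ equals its state sum [TV3, Theorem 1.1], since this category is its own $G$-centre. The state sum is the Dijkgraaf–Witten number $\langle\omega,[M,P]\rangle$ [TV1], up to a fixed inversion that depends on conventions.

## 3. Spherical structures

We prove Theorem A(a). Steps 1 and 2 are a direct version of the obstruction theory of [C+]. The reduction to small subgroups in Step 4 follows the strategy of [GJ].

Let $\widetilde{\mathcal E}$ be the sphericalization of $\mathcal E$ [ENO1; EGNO, §7.21]. Its objects are pairs $(V,f)$, where $f:V\to V^{**}$ and $f^{**}f$ is the canonical monoidal isomorphism $r_V:V\to V^{****}$. It is a spherical fusion category. Each simple object of $\mathcal E$ has two lifts, of opposite nonzero dimensions, exchanged by $\xi=(\mathbf 1,-\mathrm{id})$.

Spherical structures on $\mathcal E$ correspond to fusion subcategories of $\widetilde{\mathcal E}$ that project equivalently onto $\mathcal E$. Let $\mathcal N\subset\widetilde{\mathcal E}$ be the lift of $\mathcal E_1$ given by its spherical structure $j$.

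**Step 1.** *On each $\mathcal E_g$ there is a natural isomorphism $f_V:V\to V^{**}$ with $f_{U\otimes V}=j_U\otimes f_V$ for $U\in\mathcal E_1$.*

Through $j$, the double dual is a left $\mathcal E_1$-module autoequivalence of $\mathcal E_g$. The bimodule category $\mathcal E_g$ is invertible [ENO2], so this module functor is isomorphic to $-\otimes a$ for an invertible $a\in\mathcal E_1$. Put
$$m_{U,V}=c_{V,U}c_{U,V}:U\otimes V\to g(U)\otimes V.$$
Double duals preserve the crossed braiding, because they preserve the braiding of $\mathcal B$ and $V$ is a summand of $\operatorname{ind}V$. Also $g$ preserves $j$. So the double dual takes $m_{U,V}$ to $m_{U,V^{**}}$, and therefore $m_{U,V}\otimes\mathrm{id}_a=m_{U,V\otimes a}$.

By the hexagon axioms, this says $c_{a,U}c_{U,a}=\mathrm{id}$ for all $U$. Nondegeneracy of $\mathcal E_1$ gives $a\cong\mathbf 1$.

**Step 2.** *The category $\widetilde{\mathcal E}$ is faithfully graded by a central extension $\widetilde G$ of $G$ by $\mathbb Z/2$, with neutral component $\mathcal N$.*

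Both $f^{**}f$ and $r$ are module transformations on the indecomposable module category $\mathcal E_g$. After rescaling $f$, they agree. The objects $(V,f_V)$ then form an $\mathcal N$-submodule containing exactly one lift of each simple object.

So for simple $V\in\widetilde{\mathcal E}$ and $U\in\mathcal N$, the object $\xi\otimes V$ never occurs in $U\otimes V$. Equivalently, $V\otimes V^*\in\mathcal N$. Thus $\mathcal N$ contains the adjoint subcategory and corresponds to a subgroup of the universal grading group [GN]. This subgroup is central, since $c_{U,V}$ is a morphism in $\widetilde{\mathcal E}$. The quotient is $\widetilde G$.

Compatible spherical structures are therefore the splittings of $\widetilde G\to G$. The same holds after restriction to any subgroup of $G$.

**Step 3.** *The extension splits when $G=\{1,t\}$ exchanges the two points of $X$.*

Let $\widetilde{\mathcal B}$ be the sphericalization of $\mathcal B$. It is premodular, and its transparent simple objects are $\mathbf 1$ and $\xi$. The spherical category $\mathcal B_0$ embeds in it, with centralizer generated by $\xi$ and the sign representation $\operatorname{sgn}$.

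Each simple $a\in\widetilde{\mathcal B}$ gives a character $h_a(Y)=\operatorname{tr}(c_{a,Y}c_{Y,a})/d(a)$ of the complex Grothendieck algebra $\operatorname{Gr}\widetilde{\mathcal B}$. The characters $h_a$ and $h_b$ agree on a fusion subcategory if and only if $b$ occurs in $Z\otimes a$ for some $Z$ in its centralizer [DGNO, §3; EGNO, §8.20]. Counting shows that the $h_a$ are all the characters of $\operatorname{Gr}\widetilde{\mathcal B}/(\xi+1)$.

On $\operatorname{Gr}\mathcal B_0$ define
$$\psi(Y)=\sum_id_i\operatorname{tr}\big(t\mid\operatorname{Hom}(i\boxtimes i,Y)\big).$$
It vanishes on the ideal of induced objects and changes sign under tensoring with $\operatorname{sgn}$. The flip on $\operatorname{Hom}(k,i\otimes i')^{\otimes2}$ has trace $N_{ii'}^k$. Hence $\psi$ is a character. It satisfies $\psi(Y^*)=\psi(Y)$.

A character of a subalgebra of a finite-dimensional commutative algebra extends to the whole algebra. So $\psi=h_a|_{\mathcal B_0}$ for some $a$, and also $\psi=h_{a^*}|_{\mathcal B_0}$. Thus $a^*$ differs from $a$ only by factors $\xi$ and $\operatorname{sgn}$, and the object of $\mathcal E$ underlying $a$ is self-dual.

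That object lies in $\mathcal E_t$, because $h_a(\operatorname{sgn})=-1$. It is a sum of copies of $V$ and $t(V)$ for some simple $V$. The nonzero map $\mathbf 1\to V\otimes V^*\cong t(V^*)\otimes V$ shows that $t(V)\cong V$. Hence $V$ is self-dual. A lift of $V$ has the same dimension as its dual, so it too is self-dual. Its degree is an involution in $\widetilde G$ lifting $t$.

**Step 4.** Let $G=\operatorname{Sym}(X)$. Restrict $\mathcal E$ to a subgroup generated by one transposition or by two disjoint transpositions. By (F1), the restriction is a cocycle twist of a Deligne product of copies of $\mathcal C$ and extensions from Step 3. It therefore has a compatible spherical structure.

So lifts of transpositions to $\widetilde G$ are involutions, and lifts of disjoint transpositions commute. Choose lifts $t_k$ of $(k,k+1)$ successively so that $(t_kt_{k+1})^3=1$. The Coxeter presentation gives a splitting. For general $G$, pull back from $\operatorname{Sym}(X)$ and twist, using (F1).

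Finally, fix any compatible spherical structure. The isomorphism $V\otimes W\cong g(W)\otimes V$ shows that $G$ preserves dimensions, and hence the spherical structure. So $\mathcal B$ is spherical, and therefore modular by (F2). Self-duality of the twist of $\operatorname{ind}V$, restricted to the summand $V$, is self-duality of the crossed twist of $V$. Thus $\mathcal E$ is $G$-modular. ∎

## 4. The covering formula

Let $\mathcal E$ be any permutation extension with a compatible spherical structure.

**Lemma 1.**

(i) $\tau_{\mathcal E}(M,P;\Theta)$ is independent of the compatible spherical structure.

(ii) $\tau_{\mathcal E}(S^3)=D^{-n}$. Surgery on a 0-sphere disjoint from $\Theta$ multiplies $\tau_{\mathcal E}$ by $D^n$, for any extension of the bundle.

(iii) Let $M'$ be surgery on a framed knot $K\subset M\setminus\Theta$ with trivial holonomy, and let $W$ be the trace of the surgery. Then
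$$\tau_{\mathcal E}(M',P';\Theta)=\zeta^{-3n\sigma(W)}D^{-n}\,\tau_{\mathcal E}\big(M,P;\Theta\cup K(\Omega^{\boxtimes X})\big).$$

*Proof.* (i) Two structures differ by a character $\gamma:G\to\{\pm1\}$. Let $A$ be the linking matrix of $\ell$, and let $(-1)^{v_k}$ be the value of $\gamma$ on the $k$-th meridian. Longitudes have trivial holonomy, so $Av\equiv0\pmod 2$.

In a blackboard-framed diagram, the $k$-th component has rotation number $A_{kk}+1$ modulo 2. Its cups and caps contribute the sign $(-1)^{v_k(A_{kk}+1)}$, and its weights $d(V)$ contribute $(-1)^{v_k}$. The total sign is $(-1)^{v^{\mathsf T}Av}=1$.

(ii) The value on $S^3$ is (5) for the empty link. A connected sum corresponds to a split union of surgery links, which gives the factor $D^n$. A surgery within one component adds a split 0-framed unknot, with some meridian holonomy $g$. It contributes $D^{-n}\sum_{V\in\operatorname{Irr}\mathcal E_g}d(V)^2=D^n$.

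(iii) Apply (5) to $\ell\cup K$ and use Novikov additivity: $\sigma(\ell\cup K)=\sigma(\ell)+\sigma(W)$. ∎

**Lemma 2.** There is a unique scalar $\lambda(M,P)$ such that, for all $s$,
$$\tau_{\mathcal E}(M,P;\pi_*s)=\lambda(M,P)\,\zeta^{\delta(M,P)}\tau_{\mathcal C}(M_P;s).$$

*Proof.* Let $\operatorname{Sk}(Y)$ be the span of $\mathcal C$-coloured ribbon graphs in a closed oriented 3-manifold $Y$, modulo isotopy and local relations. It is well known that $\tau_{\mathcal C}:\operatorname{Sk}(Y)\to\mathbb C$ is an isomorphism (cf. [Ro]).

We recall why. The statement holds for unions of spheres. If $Y'$ is surgery on $K\subset Y$, the handle slide property shows that $s\mapsto s\cup K(\Omega)$ defines a map $\operatorname{Sk}(Y')\to\operatorname{Sk}(Y)$. It preserves $\tau_{\mathcal C}$ up to a nonzero factor. The dual knot gives a map back, and both composites are multiplication by $D^2$, by the killing property.

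It remains to show that $s\mapsto\tau_{\mathcal E}(M,P;\pi_*s)$ factors through $\operatorname{Sk}(M_P)$. Treat edges as framed curves and coupons as framed points. During a generic isotopy of $s$, the projection fails to be an embedding only finitely often, when two edges on different sheets cross. Their colours lie in different factors of $\mathcal C^X$, so their double braiding is trivial. The crossing change therefore has no effect.

Any local relation can be shrunk into a ball $B$ on which $\pi$ is injective, such that the other lifts of $\pi(B)$ miss $s$. It then holds after projection, since the inclusion of a factor in $\mathcal C^X$ is a ribbon functor. ∎

**Lemma 3.** The function $\lambda$ is a homomorphism from the oriented bordism group $\Omega_3^{SO}(BG)=H_3(G,\mathbb Z)$ to $\mathbb C^\times$.

*Proof.* It is multiplicative under disjoint union, and $\lambda(S^3)=1$. Decompose a 4-dimensional bordism with a $G$-bundle into handles. Handles of index 3 and 4 are those of index 1 and 0 turned over. So only indices 1 and 2 remain to be checked.

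A 1-handle lifts to $n$ such handles. By Lemma 1(ii), applied to $\mathcal E$ and to $\mathcal C$, both invariants are multiplied by $D^n$. By (1), $\delta$ is unchanged.

A 2-handle, with trace $W$ from $M$ to $M'$, is attached along a knot $K$ with trivial holonomy. Its preimage $K_P$ has $n$ components, and surgery on $K_P$ gives $M'_{P'}$. After a small displacement, $K_P(\Omega)$ projects to $n$ parallel copies of $K$, one for each factor of $\mathcal C^X$. These fuse to $K(\Omega^{\boxtimes X})$.

Move $s\subset M'_{P'}$ off the surgery tori. Lemma 1(iii), used for $\mathcal E$ and then for $\mathcal C$, gives
$$\begin{aligned}\tau_{\mathcal E}(M',P';\pi_*s)&=\zeta^{-3n\sigma(W)}D^{-n}\,\lambda(M,P)\,\zeta^{\delta(M,P)}\,\tau_{\mathcal C}\big(M_P;s\cup K_P(\Omega)\big)\\&=\lambda(M,P)\,\zeta^{\delta(M,P)+3\sigma(W_P)-3n\sigma(W)}\,\tau_{\mathcal C}(M'_{P'};s).\end{aligned}$$
By (1), the last exponent is $\delta(M',P')$. Hence $\lambda(M',P')=\lambda(M,P)$.

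So $\lambda$ is a unital multiplicative function on a group. In particular it never vanishes. ∎

**Proof of Theorem A(b).** Formula (5) is multiplicative under graded products. By (F4), replacing $\mathcal E$ by $\mathcal E^\omega$ multiplies $\lambda$ by $\langle\omega,-\rangle^{\pm1}$. We have $H^3(G,\mathbb C^\times)=\operatorname{Hom}(H_3(G,\mathbb Z),\mathbb C^\times)$. By Lemma 3, exactly one point of the torsor (F1) has $\lambda=1$. Independence of the spherical structure is Lemma 1(i). ∎

**Proof of (c).** Formula (5) is compatible with pullback and with graded products, and $\delta$ is additive in $X$. So the pullback and the two products have $\lambda=1$. For $\mathcal C\boxtimes\mathcal C'$, test this on a union of a $\mathcal C$-graph and a $\mathcal C'$-graph with nonzero invariants. Now apply uniqueness. ∎

**Proof of (d).** The skein algebra of $\Sigma_P\times[0,1]$ acts on $V_{\mathcal C}(\Sigma_P)$. By the local argument in Lemma 2, it also acts on $V_{\mathcal E}(\Sigma,P)$ through $\pi_*$. Graphs in a connected 3-manifold span the Reshetikhin–Turaev space of its boundary. So the algebra surjects onto $\operatorname{End}V_{\mathcal C}(\Sigma_P)$, and the first module is simple.

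The characters of the two modules are the invariants of graphs in $\Sigma_P\times S^1$ and $\Sigma\times S^1$. A reflection of $S^1$ shows that $\delta=0$ here, so the characters agree by (2). Hence the modules are isomorphic. By Schur's lemma, the isomorphism intertwines mapping classes up to scalars. ∎

## 5. Gauging

From now on $\mathcal E=\mathcal E(\mathcal C,\zeta,X)$ and $\mathcal B=\mathcal E^G$.

We need one auxiliary colour to control signs in §7. Since $S$ is invertible, there is $E\in\operatorname{Gr}\mathcal C$ such that a meridian coloured by $E$ acts on each $i$ by $d_i$. Put $E_{\mathcal B}=|G|^{-1}\operatorname{ind}(E^{\boxtimes X})$.

**Lemma 4.** We have $p^+(\mathcal B)=|G|(p^+)^n$ and $\dim\mathcal B=(|G|D^n)^2$. For a framed link $K\subset M$,
$$\tau_{\mathcal B}\big(M;K(E_{\mathcal B})\big)=\sum_{[P]:\ P|_K\text{ trivial}}\frac{\zeta^{\delta(M,P)}}{|\operatorname{Aut}P|}\,\tau_{\mathcal C}\big(M_P;K_P(E)\big).\tag{6}$$

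*Proof.* We may assume that $M$ is connected, with an $m$-component surgery link $\ell$. Frobenius reciprocity gives
$$\Omega_{\mathcal B}=\sum_{V\in\operatorname{Irr}\mathcal E}d(V)\operatorname{ind}V.$$
Evaluate the $\mathcal B$-coloured diagram of $\ell\cup K$ in $\mathcal E$, and expand every strand into its summands $h(V)$. When a strand passes under a strand of degree $g$, its index $h$ becomes $g^{\pm1}h$.

In a nonzero term, the degrees therefore satisfy the Wirtinger relations. Each index must return to itself around its component, so all longitudes have trivial holonomy. The components of $K$ have degree 1. Such a term thus determines a homomorphism $\pi_1M\to G$ that kills the components of $K$.

Given this homomorphism, the index can be chosen freely at one point of each component, and the resulting sum over colours is the evaluation $F$ in (5). Each component gains a factor $|G|$. On $K$ this cancels the factor $|G|^{-1}$ in $E_{\mathcal B}$. So the diagram evaluates to
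$$|G|^m\sum_{\pi_1M\to G}F\big(\ell\cup K(E^{\boxtimes X})\big),$$
summed over the homomorphisms that kill $K$.

The unknots with framings 1 and 0 give the first two claims. Dividing by $\zeta^{3n\sigma(\ell)}(|G|D^n)^{m+1}$ leaves $|G|^{-1}\sum\tau_{\mathcal E}$. Now (2) gives (6). ∎

The case $K=\emptyset$ is Theorem B(a).

The same expansion computes the scalar $f_a^{\mathcal B}$ by which a meridian coloured by $E_{\mathcal B}$ acts on a simple $a\in\mathcal B$. It is 0 if $a\notin\mathcal B_0$. It is $\prod_zd_{p(z)}$ if $a\in\mathcal B_0$ contains $\boxtimes_z\,p(z)$.

## 6. Plumbed manifolds and their covers

Let $\Gamma$ be a finite graph, with loops and multiple edges allowed. Give each vertex integers $g_v\ge0$, $e_v$ and $k_v\ge0$. Put $\chi_v=2-2g_v-\deg v$ and $e(\Gamma)=\sum_ve_v$.

Let $W_\Gamma$ be the plumbing, with positive intersections, of disc bundles of Euler number $e_v$ over surfaces of genus $g_v$. Put $M_\Gamma=\partial W_\Gamma$. Let $K\subset M_\Gamma$ consist of $k_v$ circle fibres at each vertex $v$, framed by nearby fibres.

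For a symmetric matrix $S$ and vectors $w,T,f$ on a finite set, with $w$ and $T$ nowhere zero, define
$$Z_\Gamma(S,w,T,f)=\sum_{a}\ \prod_vw_{a(v)}^{\chi_v}T_{a(v)}^{e_v}f_{a(v)}^{k_v}\prod_{\text{edges }vv'}S_{a(v)a(v')},$$
where $a$ runs over the labellings of the vertices.

For any modular category, put $w_i=S_{0i}$, and let $f_i$ be the meridian eigenvalues of the colour of $K$. The standard formula for graph manifolds (cf. [Tu1, Chapter X]) is
$$\tau(M_\Gamma;K)=\zeta^{e(\Gamma)-3\sigma(W_\Gamma)}Z_\Gamma(S,w,T,f).\tag{7}$$

To check the normalization, use the Kirby diagram of $W_\Gamma$ [GS, §6.1]. For a tree of spheres, the link is an iterated connected sum of Hopf links, and (7) follows directly from (5). Identifying two vertices adds a band through a dotted circle. By the killing property, this forces equal colours $i$ and contributes $w_i^{-2}$. Each unit of genus adds a Borromean pair of dotted circles, which also contributes $w_i^{-2}$. The fibres are meridians of the vertex knots.

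Write $Z^{\mathcal C}_\Gamma$ and $Z^{\mathcal B}_\Gamma$ for these sums, with fibre colours $E$ and $E_{\mathcal B}$ respectively.

### The covering graph

Plumb holomorphic line bundles, so that $W=W_\Gamma$ is a neighbourhood of a nodal curve $A=\bigcup_vA_v$ in a complex surface. Given $P$, the cover of $W\setminus A\simeq M_\Gamma$ extends to a normal surface branched over $A$. We use the Hirzebruch–Jung description of this surface [BHPV, III.5].

At a node, let $x,y$ be the holonomies around the two branches. The points above the node correspond to the orbits $O\in X/\langle x,y\rangle$. Each is modelled on the toric surface of the positive quadrant with lattice $L_O$. Its minimal resolution is a chain of spheres with Euler numbers $-b_1,\dots,-b_r$.

Let $\pi:\widetilde W\to W$ be the resolved surface and put $\widetilde A=\pi^{-1}A$. Then $\widetilde W$ is the plumbing on the dual graph $\widetilde\Gamma$ of $\widetilde A$, and its boundary is $(M_\Gamma)_P$.

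Consider a vertex $\tilde v$ above $v$. Suppose its curve maps with degree $m$, and that $\pi$ has ramification index $\alpha_0$ along it. The leading coefficient of $\pi$ in the normal direction is a map of line bundles $N_{\tilde v}^{\otimes\alpha_0}\to\pi^*N_v$. It vanishes only at nodes, where it has order $\alpha_1$. Here the first axis at each node corresponds to the branch of $A_v$. Away from the nodes, the map of curves is an unbranched cover. Hence
$$\chi_{\tilde v}=m\chi_v,\qquad e_{\tilde v}=\frac{m\,e_v}{\alpha_0}-\sum_{\text{half-edges at }\tilde v}\frac{\alpha_1}{\alpha_0}.\tag{8}$$

**Lemma 5.** $\delta(M_\Gamma,P)=\big(3\sigma(\widetilde W)-e(\widetilde\Gamma)\big)-n\big(3\sigma(W)-e(\Gamma)\big)$.

*Proof.* The bundles $\Omega^1_W$ and $\Omega^1_W(\log A)$ agree near $\partial W$. By the residue sequence, their difference in relative K-theory is the pushforward of the structure sheaf of the normalization of $A$. By Riemann–Roch, this class has $\operatorname{ch}_2=-e(\Gamma)/2$. Since $p_1=2\operatorname{ch}_2$,
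$$p_1\big(\Omega_W^1(\log A),\mathfrak f\big)=p_1(W,\mathfrak f)-e(\Gamma).$$
The same holds on $\widetilde W$.

Locally, $\pi$ is a monomial map with invertible exponent matrix over $\mathbb Q$. So $\pi^*\Omega^1_W(\log A)=\Omega^1_{\widetilde W}(\log\widetilde A)$. As $\pi$ has degree $n$,
$$p_1(\widetilde W,\pi^*\mathfrak f)-e(\widetilde\Gamma)=n\big(p_1(W,\mathfrak f)-e(\Gamma)\big).$$
Substitute this in the definition of $\delta$. ∎

### Summing over covers

For $a=[p,x,\varphi]\in J$, put
$$w'_a=\frac{\varphi(1)}{|H_{p,x}|}\prod_{o\in X/\langle x\rangle}S_{0,p(o)},\qquad f'_a=\begin{cases}\prod_{z\in X}d_{p(z)}&x=1,\\0&x\ne1.\end{cases}$$

**Proposition 6.** $Z_\Gamma^{\mathcal B}=Z_\Gamma(S',w',T',f')$ for every $\Gamma$.

*Proof.* Apply (7) to both sides of (6). By Lemma 5 the powers of $\zeta$ cancel, leaving
$$Z_\Gamma^{\mathcal B}=\sum_{[P]:\ P|_K\text{ trivial}}|\operatorname{Aut}P|^{-1}\,Z^{\mathcal C}_{\widetilde\Gamma}.\tag{9}$$

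In $Z^{\mathcal C}_{\widetilde\Gamma}$, first sum over the labels on each exceptional chain. Assign to that chain the two fractional corrections in (8) at its ends. The chain then contributes an entry of $\Lambda(L_O)$.

Cut $M_\Gamma$ along the tori of the edges into pieces $M_v$. The remaining labels are labels of the connected components of the covers of the $M_v$. In a fibre of $P$ over a point of $M_v$, they give a function $p:X\to I$. Let $x$ be the holonomy of the circle fibre $\mu$. The holonomy of $M_v$ then lies in $H=H_{p,x}$.

For a vertex $\tilde v$ above $v$, the corresponding subset of $X$ consists of $m$ cycles of $x$, each of length $\alpha_0$. By (8), the vertices above $v$ together contribute
$$\Big(\prod_{o\in X/\langle x\rangle}S_{0,p(o)}\Big)^{\chi_v}\Big(\prod_{o\in X/\langle x\rangle}T_{p(o)}^{1/|o|}\Big)^{e_v}(f'_a)^{k_v}\tag{10}$$
for any $a=[p,x,\varphi]$. The last factor also enforces the triviality of $P$ along $K$.

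So (9) is a sum over labelled bundles, each weighted by the reciprocal of its number of automorphisms. Choose a point on each cutting torus and sum over the trivializations of $P$ there. This introduces a factor $|G|^{-1}$ for each edge. The pieces are now independent, apart from matching holonomies on the tori.

The group $\pi_1M_v$ is generated by the central element $\mu$, surface generators $a_l,b_l$, and the fibres $\mu_j$ of the adjacent pieces. Its remaining relation is
$$\prod_l[a_l,b_l]\ \prod_j\mu_j\cdot\mu^{e_v}=1.$$
Fix the $G$-orbit of $(p,x)$. At the $j$-th boundary point, prescribe the labelling $p_j$ and the holonomies $x_j,y_j$ of $\mu,\mu_j$. By the Frobenius–Mednykh formula for $H$, the weighted number of such labelled bundles on $M_v$ is
$$\sum_{\varphi\in\operatorname{Irr}H}\Big(\frac{\varphi(1)}{|H|}\Big)^{\chi_v}\Big(\frac{\varphi(x)}{\varphi(1)}\Big)^{e_v}\prod_j\Phi_{[p,x,\varphi]}(p_j,x_j,y_j).$$

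Multiplying by (10) produces the vertex weight $(w'_a)^{\chi_v}(T'_a)^{e_v}(f'_a)^{k_v}$, together with one factor $\Phi_a$ for each half-edge. Across an edge, the roles of $x$ and $y$ are exchanged. The sum over the data on that edge is therefore exactly (4). ∎

## 7. Proof of Theorem B(b)

### Recovering the matrices up to signs

We use the principle that graph partition functions determine their weights (cf. [Lo]). For either set of data in Proposition 6, write $u_a=w_a^{-2}$ and $R_{ab}=S_{ab}/(w_aw_b)$. Then
$$Z_\Gamma=\sum_a\prod_vu_{a(v)}^{g_v-1}T_{a(v)}^{e_v}f_{a(v)}^{k_v}\prod_{vv'}R_{a(v)a(v')}.$$
A single vertex with $g=1$ and $e=k=0$ gives $|\operatorname{Irr}\mathcal B|=|J|$.

Regard $u_a,T_a,f_a$ and $R_{ab}=R_{ba}$ as coordinates on an affine space with an action of $\operatorname{Sym}(J)$. For $g_v\ge1$ and $e_v\ge0$, the $Z_\Gamma$ are invariant polynomials. Identifying vertices, and adding their numbers $g_v-1$, $e_v$ and $k_v$, gives graphs of the same kind.

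By inclusion–exclusion, the sums over *injective* labellings are linear combinations of the $Z_\Gamma$. Up to nonzero factors, these include all orbit sums of monomials. So the $Z_\Gamma$ span the invariant polynomials, which separate the orbits of a finite group.

We can therefore identify $\operatorname{Irr}\mathcal B$ with $J$ so that
$$T^{\mathcal B}=T',\qquad f^{\mathcal B}=f',\qquad w_a^{\mathcal B}=\varepsilon_aw'_a,\qquad S^{\mathcal B}_{ab}=\varepsilon_a\varepsilon_bS'_{ab},\tag{11}$$
with $\varepsilon_a=\pm1$. If all dimensions and $D$ are positive, then $\varepsilon=1$ and we are done. In general we remove the signs in four steps.

### Removing the signs

**Step 1: $\varepsilon=1$ on $\mathcal B_0$.** Since $f^{\mathcal B}=f'$, the simple objects of $\mathcal B_0$ are exactly the labels with $x=1$. For these, both $w_a^{\mathcal B}$ and $w'_a$ are positive multiples of $f'_a/D^n$.

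**Step 2: $\varepsilon_{[p,x,\varphi]}$ is independent of $\varphi$.** View $\rho\in\operatorname{Irr}G$ as the label $[0,1,\rho]$, where $0$ is the constant function. For $b=[q,y,\psi]$, formula (4) gives $S'_{\rho b}=\rho(y)w'_b$. Hence
$$S'_{\rho b}\,S'_{[p,x,\varphi],b}/w'_b=\sum_{\varphi'}\langle\rho\varphi,\varphi'\rangle_{H_{p,x}}\,S'_{[p,x,\varphi'],b}.$$
Compare this with Verlinde's formula in $\mathcal B$, using (11) and Step 1. It shows that $\langle\rho\varphi,\varphi'\rangle$ is $\varepsilon_{[p,x,\varphi]}\varepsilon_{[p,x,\varphi']}$ times a fusion coefficient. For any $\varphi,\varphi'$, some $\rho$ makes this multiplicity positive. So the two signs agree.

**Step 3: $\varepsilon$ is a grading of $\mathcal B$.** Put $N_{abc}=\dim\operatorname{Hom}(\mathbf 1,a\otimes b\otimes c)$. By (11) and Verlinde's formula,
$$\varepsilon_{a_1}\varepsilon_{a_2}\varepsilon_{a_3}N_{a_1a_2a_3}=\sum_bS'_{a_1b}S'_{a_2b}S'_{a_3b}/w'_b.\tag{12}$$

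Let $\mathcal O$ be the $G$-orbit of a pair $(p,x)$, with stabilizer $H$. By (4) and character orthogonality, $\sum_\varphi\varphi(1)S'_{[p,x,\varphi],b}$ vanishes unless $b=[q,1,\psi]$. In that case it equals
$$\frac{|H|}{|G_q|}\sum_{\substack{(p',x')\in\mathcal O\\x'\in G_q}}\psi(x')\prod_{o\in X/\langle x'\rangle}S_{p'(o),q(o)}.$$

Fix three orbits $\mathcal O_j$ with stabilizers $H_j$. Sum (12) over the three characters $\varphi_j$, with weight $\varphi_1(1)\varphi_2(1)\varphi_3(1)$. By Frobenius' formula, $\sum_\psi\psi(x_1)\psi(x_2)\psi(x_3)/\psi(1)$ is $|G_q|$ times the proportion of triples of $G_q$-conjugates of the $x_j$ with product 1. The right side therefore becomes
$$\frac{|H_1||H_2||H_3|}{|G|}\sum_{\substack{(p_j,x_j)\in\mathcal O_j\\x_1x_2x_3=1}}\ \prod_{O\in X/\langle x_1,x_2\rangle}\Big(\sum_{i\in I}S_{0i}^{-|O|}\prod_{j=1}^3\prod_{o\in O/\langle x_j\rangle}S_{p_j(o),i}\Big).$$

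Each $O$ defines a connected cover of the pair of pants, of Euler characteristic $-|O|$. The corresponding bracket is the Verlinde dimension for $\mathcal C$ on this surface, with boundary labels $p_j(o)$. So the whole expression is nonnegative.

By Step 2, the sign on the left of (12) is constant throughout the sum. Hence $\varepsilon_a\varepsilon_b\varepsilon_c=1$ whenever $N_{abc}\ne0$. Thus $\varepsilon$ is a $\mathbb Z/2$-grading.

**Step 4: absorbing the grading.** In a modular category, such a grading is given by the double braiding with an invertible object $\gamma$ of order at most two [GN]. By Step 1, $\gamma$ centralizes $\mathcal B_0$. By (F2), it is a character $G\to\{\pm1\}$, and $\varepsilon_a=\gamma(g)$ whenever $a$ has a component of degree $g$.

Twist the spherical structure of $\mathcal E$ by $\gamma$. The modular data of $\mathcal B$ becomes $(S',\varepsilon T')$. Now relabel $a$ as $\gamma\otimes a$ whenever $\varepsilon_a=-1$. We have
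$$T^{\mathcal B}_{\gamma\otimes a}=\varepsilon_aT^{\mathcal B}_a,\qquad S^{\mathcal B}_{\gamma\otimes a,b}=\varepsilon_bS^{\mathcal B}_{ab}.$$
So the relabelling fixes $S'$ and turns $\varepsilon T'$ into $T'$. This proves Theorem B. ∎

**Remark.** The extension does depend on $\zeta$. For $G=\operatorname{Sym}(X)$ with $n\ge3$, the six choices give inequivalent extensions.

Indeed, replace $\zeta$ by $\eta\zeta$ with $\eta^6=1$. By (5), this multiplies $\tau_{\mathcal C}(Y)$ by $\eta^{3(b_0+b_1)(Y)}$ and $\tau_{\mathcal E}(M,P)$ by $\eta^{3n(b_0+b_1)(M)}$, where $b_0,b_1$ are Betti numbers. Take $\Gamma$ to be a single sphere. For $e=-2$ with holonomy a transposition, Lemma 5 gives $\delta=0$, and $\lambda$ changes by $\eta^3$. For $e=-3$ with holonomy a 3-cycle, it gives $\delta=-2$, and $\lambda$ changes by $\eta^2$. Both factors are 1 only if $\eta=1$.
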